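\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf SUSY and Equilibrium Symmetry Breaking\\[2mm] at All Temperatures}

\vspace{.7cm}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{.7cm}

\centerline{\large \bf ABSTRACT}

\vspace{0.5cm}

A renormalizable supersymmetric theory can break an internal symmetry at arbitrarily high temperature, in thermal equilibrium and with no external charge. I give a four-dimensional superconformal gauge theory, with finitely many fields, whose equilibrium state breaks a continuous flavor symmetry at every $T>0$. Massive supersymmetric QCD with $N$ colors and $3N-1$ flavors, defined from its interacting fixed point, does the same above a calculable temperature. Both results concern the global minimum of the free energy and are perturbatively controlled at large finite $N$.

\section*{Introduction}

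Heating does not always restore a broken symmetry \cite{w74,ms79}. Supersymmetric theories have long been regarded as an exception. If such a theory is renormalizable, the leading thermal squared masses of its scalars are nonnegative, and the no-go theorem of \cite{h82,m84} concludes that its internal symmetries are restored at high $T$. I will show that this conclusion can fail even in full thermal equilibrium at zero chemical potential.

{\it Why equilibrium?} The two ways around the theorem reviewed in \cite{b99} both drop one of its assumptions. One needs a large conserved charge \cite{rs97}. The other uses flat directions that are out of equilibrium \cite{dk98,bs98}. Dvali and Krauss \cite{dk98} stressed that the theorem only concerns small fields, and that running couplings can produce minima at exponentially large vacuum expectation values (vevs). They did not show that these minima lie below the symmetric one, and the universe is assumed to start in the broken phase. A later proposal \cite{muw22} covers a limited range of temperatures. None of these works shows that the canonical ensemble itself is ordered as $T\to\infty$.

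{\it Why all temperatures?} This limit makes sense only in an ultraviolet complete theory. Without supersymmetry there has been much progress on it \cite{chai20,ccr20,kp24}. In four dimensions there are now asymptotically free models with a negative thermal squared mass \cite{bmsw26}. There are also conformal theories with finitely many fields that break a global symmetry at all $T$, due to Harder and Sharon \cite{hs26}, who report independent results of Komargodski and Popov as well. The models of \cite{ccr20,bmsw26,hs26} work by destabilizing the origin of field space, which is just what the no-go theorem forbids.

I will leave the origin locally stable and find a deeper minimum elsewhere. Two known ideas are used. The first is that the free energy depends on a large vev through the running couplings of the light fields \cite{dk98,ad00,kkt03}. The second is due to Appelquist, Cohen and Schmaltz \cite[Sec.~5.2]{acs99}, who credit a similar example to Strassler. They observed that Higgsing a weakly coupled fixed point of supersymmetric QCD can increase the ratio of the pressure to $T^4$. They used this as a counterexample to an inequality between ultraviolet and infrared degrees of freedom, with the vev held fixed. If the vev is allowed to vary, their theory runs away to infinity.

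What is new here is the minimization over all backgrounds, together with two models in which the global minimum breaks a symmetry at a finite vev. To my knowledge they are the first ultraviolet complete supersymmetric theories in four dimensions shown to be ordered in equilibrium at arbitrarily high temperature. The derivation is a weak coupling expansion, with the remainders estimated by power counting. It holds for every sufficiently large finite $N$.

\section*{Free energy along the flat directions}

Both models have gauge group $\prod_i SU(N_i)$, with one or two factors and $N_i=\nu_iN+O(1)$. The matter consists of fundamentals, antifundamentals and, when there are two factors, one bifundamental. Factor $i$ sees $F_i=3N_i-b_i$ flavors, where $b_i$ is a fixed positive integer. In this section the superpotential vanishes. Define
\begin{equation}
\alpha_i={g_i^2\over 8\pi^2}\;,\qquad x_i=3N_i^2\alpha_i\;.
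\end{equation}
The theories sit at Banks--Zaks fixed points \cite{bz82} with $x_i=O(1)$, so that the loop parameter $g^2N$ is of order $1/N$. All $O$ symbols refer to large $N$ and are uniform in $T$ and in the background.

I need three standard results. The first is the beta function \cite{nsvz},
\begin{equation}
\mu{d\alpha_i\over d\mu}=-{\alpha_i^2\over 1-N_i\alpha_i}
\Big[b_i-\sum_R T_i(R)\gamma_R\Big]\;,\quad
\gamma_R=2\sum_jC_j(R)\alpha_j+O(N^2\alpha^2)\;,
\label{beta}
\end{equation}
where $T_i(R)$ and $C_i(R)$ are the total index and the Casimir of the chiral multiplet $R$.

The second is the free energy density of a massless theory with ${\cal N}$ vector and chiral multiplets (\cite{ghl95}, see also Eq.~(15) of \cite{acs99}),
\begin{equation}
{V\over T^4}=-{\pi^2\over 24}{\cal N}
+{1\over 64}\sum_i g_i^2(T)(N_i^2-1)(N_i+3F_i)
+O\big(N^2(g^2N)^{3/2}\big)\;.
\label{two}
\end{equation}
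The gauge factors simply add, since a diagram of order $g^2$ involves only one of them. In our models the second term is $O(N)$ and the remainder is $O(N^{1/2})$. The nonperturbative magnetic sector enters only at order $N^2(g^2N)^3=O(1/N)$.

The third is the one-loop effect of Higgsing. When a vector multiplet eats a chiral one and gets a mass $M$, the free energy rises by $(\pi^2T^4/12)\,w(M/T)$, where
\begin{equation}
w(z)=1-{24\over\pi^4}\int_0^\infty dp\;p^2
\ln\coth{\sqrt{p^2+z^2}\over 2}\;.
\label{one}
\end{equation}
The function $w$ is increasing, starts as $3z^2/\pi^2$ and tends to $1$ exponentially fast. Its positivity at small $z$ is the no-go theorem for these models.

It is convenient to measure the effective potential from its free field value at the origin:
\begin{equation}
U={24\over\pi^2NT^4}\left(V+{\pi^2\over24}{\cal N}T^4\right)\;.
\end{equation}
I now evaluate $U$ for every background that could be the global minimum.

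{\it Only flat directions matter.} In both models each factor has more than $N_i$ fundamentals, and more than $N_i$ antifundamentals, that are neutral under any other factor. After a flavor rotation, one field of each kind therefore has zero vev. The squared mass matrices of these two scalars are $\pm g_iD_i$, where $D_i$ is the D-term, plus thermal corrections of order $g^2NT^2$ at most. Neither can be tachyonic at a minimum, so
\begin{equation}
\|g_iD_i\|=O(T^2/N)\;.
\label{dterm}
\end{equation}
To this accuracy the background lies on the moduli space.

{\it The whole moduli space is weakly coupled.} Let $H$ be a simple factor of the unbroken group, with dual Coxeter number $h$ and embedding indices $I_i$. The broken generators have index $\sum_iI_iN_i-h$ under $H$. Each of them removes a vector multiplet (weight $3$) and a chiral multiplet (weight $-1$) from the one-loop coefficient. Hence
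\begin{equation}
b_H=\sum_iI_ib_i-2\Big(\sum_iI_iN_i-h\Big)\;.
\label{bh}
\end{equation}
For the standard subgroup $SU(N_i-r)$ this equals $b_i-2r$. For any other embedding the parenthesis is a finite fraction of $\sum_iI_iN_i$, so $b_H<0$ and the coupling decreases towards the infrared. Abelian couplings decrease too. Thus no coupling grows beyond $x=O(1)$, and interactions contribute at most $O(1)$ to $U$ anywhere on the moduli space. With this many flavors no superpotential is generated, and the vacuum energy stays zero.

{\it Only a few colors can be Higgsed.} For each factor consider the color matrix $\frac12g_i^2\sum\phi\phi^\dagger$, summed over its fundamentals and conjugated antifundamentals. Call the eigenvalues of these matrices $M_a^2$, with $M_1\ge M_2\ge\dots$. The vector multiplet joining two colors $a,b$ of one factor has squared mass $M_a^2+M_b^2$. A background can compete with the origin only if its one-loop contribution to $U$ is $O(1)$. By (\ref{one}) this requires
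\begin{equation}
\sum_a\min(M_a^2/T^2,1)=O(1)\;.
\label{few}
\end{equation}
Mixing between the two factors does not affect this bound, because the largest eigenvalues of the full mass matrix dominate those of each diagonal block.

Only $O(1)$ of the $M_a$ exceed $T$. There is therefore a bounded $p\ge0$ such that none of them lies between $N^pT$ and $N^{p+1}T$. Call the colors above this gap heavy, and let $r_i$ be their number in factor $i$. They make $2\sum_iN_ir_i+O(1)$ vector multiplets decouple, which adds $4\sum_i\nu_ir_i$ to $U$.

{\it The remaining plasma.} The light theory has gauge group $\prod_iSU(N_i-r_i)$, possibly times a group with $O(1)$ generators whose interactions are negligible. It also contains the moduli. These are counted as thermal degrees of freedom, and their couplings to the plasma are suppressed by the heavy vevs. Since $N_i+3F_i=10N_i+O(1)$, the second term of (\ref{two}) adds $10\sum_i\nu_ix_i(T)$ to $U$.

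Vevs of the light colors can only raise the one-loop term. A two-loop diagram with one color index fixed to $a$ is of order $g^2N^2T^4=O(T^4)$, and at small $M_a$ its mass dependence is at most linear. The two-loop term thus changes by
\begin{equation}
O(T^4)\sum_a\min(M_a/T,1)=O(N^{1/2}T^4)\;,
\end{equation}
where I used (\ref{few}) and the Cauchy--Schwarz inequality. The residual D-terms (\ref{dterm}) have positive tree-level energy. In loops they shift squared masses by $O(T^2/N)$. The leading effect of this shift cancels because the generators are traceless, and the rest obeys the same bound.

Collecting the terms gives
\begin{equation}
\boxed{\;U=\sum_i\nu_i\,\big[\,4r_i+10\,x_i(T)\,\big]+O(N^{-1/2})\;}
\label{master}
\end{equation}
when the light vevs vanish. Otherwise the right side is a lower bound.

It remains to find $x_i(T)$. Above $M_1$ the couplings are at the fixed point. Below it, put
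\begin{equation}
s={\ln(M_1/\mu)\over 3N^2}\;,\qquad \tau={\ln(M_1/T)\over 3N^2}\;,
\end{equation}
and let $n_i(s)\le r_i$ count the heavy colors of factor $i$ with $M_a>\mu$. In (\ref{beta}), the fields charged under factor $i$ have total index $3N_i+O(1)$, and this factor contributes $x_i/3N_i$ to each $\gamma_R$. The bifundamental has index $N_j/2$ and receives a further $x_j/3N_j$ from the other factor $j$. With (\ref{bh}) one gets
\begin{equation}
{dx_i\over ds}={x_i^2\over\nu_i^2}
\left[b_i-2n_i(s)-x_i-{x_j\over 6}+O(1/N)\right]\;,\qquad 0\le s\le\tau\;.
\label{flow}
\end{equation}
The term $x_j/6$ is absent for a single factor.

Moving a threshold by a power of $N$ changes $s$ only by $O(\ln N/N^2)$. The errors in (\ref{flow}) also do not accumulate at large $\tau$. I will use this equation only through differential inequalities, whose constants they shift by $O(1/N)$.

Eq.~(\ref{master}) shows the mechanism. Higgsing a color removes particles and costs $4\nu_i$. It also weakens the interactions of all the remaining particles, and that can gain more.

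\section*{Massive supersymmetric QCD}

Take $SU(N)$ with $F=3N-1$ flavors $Q,\tilde Q$, so that $b=1$ and the fixed point is at $x=1$. Perturb the fixed point by the relevant superpotential
\begin{equation}
W=m\,{\rm Tr}\,\tilde QQ\;,
\end{equation}
which preserves a global $SU(F)$. The running mass is $m(\mu)=m\,(m/\mu)^\gamma$, with $\gamma=1/(3N-1)$ exactly \cite{s94}. For $T>Nm$ its effect on the thermal loops is negligible. It does however lift the flat directions by
\begin{equation}
V_m\simeq m(M_1)^2\,v^2\;,\qquad v^2=2M_1^2/g^2\;,
\end{equation}
plus positive terms from any smaller vevs.

Put $\sigma=\ln(T/m)/3N^2$. A competing background must have $V_m=O(NT^4)$, which means
\begin{equation}
\tau\le{1+\gamma\over1-\gamma}\,\sigma+O(\ln N/N^2)\;.
\label{wall}
\end{equation}
Lowering $M_1$ from this limit by a factor $N$ makes $V_m$ negligible. The mass therefore acts as a wall at $\tau\simeq\sigma$.

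For $r\ge1$ heavy colors, (\ref{flow}) shows that $x(T)$ is smallest when all the thresholds are at the wall. The lowest value of $U$ for each $r$ is then
\begin{equation}
U_r(\sigma)=4r+10\,x_{(r)}(\sigma)\;,\qquad
x_{(r)}'=-x_{(r)}^2\,(2r-1+x_{(r)})\;,\quad x_{(r)}(0)=1\;.
\end{equation}
The symmetric phase has $U_0=10$. This excludes $r\ge3$, for which $U_r\ge12$. For $r=1$ the equation integrates to
\begin{equation}
\sigma={1\over x}-1-\ln{1+x\over 2x}\;.
\label{sol}
\end{equation}
Thus $U_1<U_0$ exactly when $x<3/5$, that is, when $\sigma>2/3-\ln(4/3)$.

The case $r=2$ never wins. From $(1/x_{(2)})'=3+x_{(2)}<4$ one gets $x_{(2)}>1/5$, and hence $U_2>U_0$, for $\sigma\le1$. For $\sigma\ge1$ one has $U_1<8<U_2$, because (\ref{sol}) reaches $x=2/5$ already at $\sigma=3/2-\ln(7/4)<1$.

There is therefore a first order transition at
\begin{equation}
\ln{T_c\over m}=\left(2-3\ln{4\over3}\right)N^2\left[1+O(N^{-1/2})\right]\;.
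\label{tc}
\end{equation}
{\it At all higher temperatures the global minimum has exactly one heavy color.} The gauge invariant matrix $\langle\tilde QQ\rangle$ then has one singular value much larger than the others. It is not proportional to the identity, so $SU(F)$ is spontaneously broken. As $T\to\infty$ the difference $U_0-U_1$ tends to $6$, and the ordered phase lies below the symmetric one by $\pi^2NT^4/4$.

The vev follows from balancing $dV_m/d\ln M_1\simeq2V_m$ against the slope of the two-loop term. At leading order
\begin{equation}
m(M_1)^2\,v^2={5\pi^2\over 72N}\,x^2(1+x)\,T^4\;,
\end{equation}
with $x$ given by (\ref{sol}). It is finite at each $T$, but it diverges as $m\to0$.

\section*{A superconformal model}

For order at every temperature I will stop the runaway without introducing a scale. The idea is to add a second gauge group whose coupling is small at the fixed point and grows slowly once the first coupling has dropped. Stabilization by competing running couplings was suggested in \cite{dk98}, for a gauge and a Yukawa coupling. Here the resulting minimum must also beat every other background, including those at infinity.

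Take the gauge group $SU(N+3)\times SU(2N)$, no superpotential, and the following chiral multiplets.
\begin{center}
\begin{tabular}{c|ccccc}
 & $B$ & $Q$ & $\tilde Q$ & $P$ & $\tilde P$\\ \hline
$SU(N+3)$ & $\Box$ & $\Box$ & $\overline\Box$ & $1$ & $1$\\
$SU(2N)$ & $\overline\Box$ & $1$ & $1$ & $\Box$ & $\overline\Box$\\
copies & $1$ & $N+4$ & $3N+4$ & $6N-1$ & $5N-4$
\end{tabular}
\end{center}
The first factor has $3N+4$ fundamentals and as many antifundamentals, and the second has $6N-1$ of each. The gauge anomalies cancel, $(b_1,b_2)=(5,1)$ and $(\nu_1,\nu_2)=(1,2)$. Eqs.~(\ref{master}) and (\ref{flow}) become
\begin{eqnarray}
U&=&4r_1+10x_1+8r_2+20x_2\;,\label{u}\\
(1/x_1)'&=&x_1+{x_2\over6}+2n_1-5\;,\label{f1}\\
(1/x_2)'&=&{1\over4}\left(x_2+{x_1\over6}+2n_2-1\right)\;.\label{f2}
\end{eqnarray}
For $n_1=n_2=0$ there is a fixed point at
\begin{equation}
x_1^*={174\over35}\;,\qquad x_2^*={6\over35}\;.
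\end{equation}
It solves a nondegenerate linear system, so it survives the $O(1/N)$ corrections. This superconformal theory is the model. Its symmetric thermal state has $U=372/7\approx53$.

{\it A better state.} Give equal vevs to three flavors of $Q$ and $\tilde Q$, so that $r_1=3$ and $r_2=0$, and choose $\tau=8$. Then $(1/x_1)'\ge1$ and $(1/x_2)'\ge-1/4$. At the scale $T$ this gives $x_1\le1/8$ and $1/x_2\ge35/6-2=23/6$. Hence
\begin{equation}
U\le12+{5\over4}+{120\over23}<18.5\;.
\label{trial}
\end{equation}

{\it All other ranks are worse.} Three bounds hold for any arrangement of the thresholds.
\begin{enumerate}
\item[(a)] $x_2\le1$, since by (\ref{f2}) $x_2$ cannot grow when $x_2\ge1$.
\item[(b)] $x_1\ge29/6-2r_1$. It starts above this value, and by (a) and (\ref{f1}) it cannot decrease through it. So $4r_1+10x_1\ge49/3$ for $r_1\le2$, and $4r_1+10x_1\ge12$ for every $r_1$.
\item[(c)] If $r_2=0$, the flow stays in the region $x_1\le x_1^*$, $x_2\ge x_2^*$. Indeed, on the edge $x_1=x_1^*$ one has $(1/x_1)'=2n_1+(x_2-x_2^*)/6\ge0$, and on the edge $x_2=x_2^*$ one has $(1/x_2)'=(x_1-x_1^*)/24\le0$. So $20x_2\ge24/7$.
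\end{enumerate}
Inserting these in (\ref{u}) gives
\begin{equation}
\begin{array}{ll}
r_2\ge1: & U\ge12+8=20\;,\\[1mm]
r_2=0,\ r_1\le2:\quad & U\ge49/3+24/7>19.7\;,\\[1mm]
r_2=0,\ r_1\ge4: & U\ge16+24/7>19.4\;.
\end{array}
\end{equation}
All of these exceed (\ref{trial}), so only $r_1=3$, $r_2=0$ remains.

{\it There is no runaway.} In this last case $n_1\ge1$ for all $s>0$. As long as $x_1\ge3.3$, Eq.~(\ref{f1}) gives $(1/x_1)'\ge0.3$. Since $1/x_1^*>0.2$, it follows that $x_1\le3.3$ for all $s\ge1$. From then on, as long as $x_2\le2/5$, Eq.~(\ref{f2}) gives $(1/x_2)'\le-1/80$. So $1/x_2$ falls from at most $35/6$ to $5/2$ within $\Delta s=800/3$, and it cannot rise above $5/2$ again. For $\tau\ge270$ we thus have $x_2\ge2/5$ and $U\ge12+8=20$, wherever the two lower thresholds lie. The search is now confined to a compact set of backgrounds, so the minimum is attained.

The smallest of the three vevs is also bounded below. At the minimum, (\ref{trial}) and (c) require $1/x_1>3.25$. Before the third threshold, (b) gives $1/x_1\le6/5$. After it, $(1/x_1)'\le2$ whenever $1/x_1\ge6/5$. The third threshold must therefore lie more than one unit of $s$ above $T$. Altogether
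\begin{equation}
e^{3N^2}<{M_3\over T}\le{M_1\over T}<e^{810N^2}\;.
\label{range}
\end{equation}

Since $r_2=0$, the heavy vevs belong to $Q$ and $\tilde Q$, and D-flatness makes their magnitudes equal. The meson $\langle\tilde QQ\rangle$ is thus nonzero, with exactly three exponentially large singular values. It is a bifundamental of the global symmetry $SU(N+4)\times SU(3N+4)$. Thermal fluctuations of the moduli are negligible compared with such vevs, and Goldstone bosons do not destroy order in three space dimensions.

Finally, scale invariance makes $V/T^4$ independent of $T$ once the fields are measured in units of $T$. Every inequality above has a margin that does not depend on $N$, while the error in (\ref{master}) is $O(N^{-1/2})$. This gives the main result: {\it for every sufficiently large finite $N$, the equilibrium state of this superconformal theory spontaneously breaks $SU(N+4)\times SU(3N+4)$ at all $T>0$, with a finite order parameter.}

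Some remarks on the scope of the result are in order. First, the fixed point needs no tuning once supersymmetry and the flavor symmetries are imposed. It is infrared attractive in both gauge couplings, and the possible superpotential terms $\tilde QQ$, $\tilde PP$ and $\tilde QBP$ all carry flavor.

Second, the interacting ultraviolet fixed point is essential. On an asymptotically free trajectory $x_i(T)\to0$ as $T\to\infty$, and (\ref{master}) then puts the global minimum back at the origin.

Third, $N$ has to be large. In supersymmetric QCD the first correction to (\ref{master}) is the ring term $-T[(N^2-1)m_D^3+4NFm_Q^3]/12\pi$, with $m_D^2\simeq2g^2NT^2$ and $m_Q^2\simeq g^2NT^2/4$. It adds about $-38\,x^{3/2}/\sqrt N$ to $U$, so the expansion needs $N$ in the hundreds at least. I have not determined the smallest $N$ for which either model is ordered. For this reason, and because the vevs are exponentially large, the models settle a question of principle and are not realistic solutions of the monopole or domain wall problems.

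\section*{Summary}

The supersymmetric no-go theorem makes the symmetric state locally stable, but it does not make it the equilibrium state. Near a weakly coupled fixed point, a large vev along a flat direction can gain more free energy by weakening the gauge interactions than it loses by making particles heavy. I minimized the resulting potential (\ref{master}) over all backgrounds in two renormalizable, ultraviolet complete models with no external charge. Massive supersymmetric QCD with $3N-1$ flavors breaks its flavor symmetry at all temperatures above (\ref{tc}). The superconformal $SU(N+3)\times SU(2N)$ model breaks its flavor symmetry at every nonzero temperature.

\end{document}
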